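# Simulating Chemistry in Fermionic Superlattices without Local Addressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum-number-preserving circuits for molecular ground states have been mapped to optical superlattices with site-resolved control of interactions and potentials. We show that neither control is needed. The elementary gate is an exact product of fixed global pulses and three local tilts, and two tilts do not suffice. A pulsed parabolic potential then replaces the tilts: any circuit layer on $m$ orbitals is realized exactly by $6m+13$ global, spin-independent pulses, which is optimal up to a constant factor. The same pulses implement a Trotter step of the three-dimensional electronic structure Hamiltonian on $m$ grid points in depth $O(m)$, including all long-range Coulomb terms. No nearest-neighbor circuit on a chain scales better, even with full local control. These results also hold, with larger constants, when the Hubbard interaction cannot be switched off.

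## I. Introduction

Ultracold fermions share the exchange statistics and conservation laws of electrons, which makes them natural simulators of molecules. Optical lattices control thousands of such atoms in parallel, but their native operations are the same everywhere, while a molecular Hamiltonian treats every orbital differently. A central question is how much site-resolved control is needed to bridge this difference.

Gkritsis et al. [1] compiled the quantum-number-preserving (QNP) fabric [2] to a superlattice, building on the gates of Ref. [3]. Each layer has depth 17. Nine of these steps are locally addressed potentials, and two are locally addressed interactions that use a third atomic state.

Later work has relaxed parts of these requirements. Bojović et al. [4] demonstrated pair exchange in the two-atom sector with two interaction pulses and one tilt. Roth et al. [5] compiled arbitrary non-interacting unitaries using local potentials. Wei and Hazzard [6] obtained universality from global tunneling and interactions together with local spin-resolved potentials and spin rotations. Hu et al. [7] proved universality under global control by Lie-algebraic methods, which do not supply pulse sequences.

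The closest constructive result is that of Calliari et al. [8]. They store the data in one spin state and steer a control atom in the other with spin-dependent gradients. A control atom at a known position triggers one gate at a time, and arrays of them parallelize translation-invariant circuits.

In this work we give exact sequences that need no addressing beam, control atom or spin-dependent field. Both spin states carry data, and every pulse conserves total spin. We first remove the local interactions (Section III) and then the local potentials (Section IV). The second step multiplies the depth of a generic circuit by $O(m)$, and we prove that this is unavoidable.

For real-space Coulomb dynamics, this overhead disappears (Section VI). Linear-depth Trotter steps are known for processors with individually programmed gates [9,10]. To our knowledge, ours is the first that uses only global pulses and contact interactions.

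## II. Gate Fabrics and Lattice Pulses

We consider finitely many spin-1/2 fermions on a chain, with occupations $n_p$ and double occupancies $\Delta_p=n_{p\uparrow}n_{p\downarrow}$. The dimerization $d\in\{0,1\}$ groups the sites into double wells $(p,p+1)$ with $p=2j+d$. In each well, let $N=n_p+n_{p+1}$ and

$$L_x+iL_y=\sum_\sigma c^\dagger_{p\sigma}c_{p+1,\sigma},\qquad L_z=\tfrac12(n_p-n_{p+1}).$$

These operators form an $su(2)$ pseudospin that commutes with the physical spin. The three two-atom spin singlets carry pseudospin 1, and states with $N=1$ or $3$ carry pseudospin 1/2. All remaining states carry pseudospin 0.

With $b_p^\dagger=c^\dagger_{p\uparrow}c^\dagger_{p\downarrow}$, one has $n_p^2=n_p+2\Delta_p$ and $(L_x+iL_y)^2=2b_p^\dagger b_{p+1}$. Hence

$$\Delta_p+\Delta_{p+1}=L_z^2+\frac{N^2}{4}-\frac N2,\qquad b^\dagger_{p+1}b_p-b_p^\dagger b_{p+1}=-iK, \tag{1}$$

where $K=L_xL_y+L_yL_x$. Up to angle conventions, the QNP gate is a pair exchange followed by an orbital rotation,

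$$Q(\theta,\varphi)=e^{-i\varphi L_y}\,e^{-i\theta K}.$$

A fabric applies layers of these gates in alternating dimerizations, with independent angles in every well.

A *global pulse* is one of

$$X(\alpha)=e^{-i\alpha\sum_j L_x^{(j)}},\qquad D(u)=e^{-iu\sum_p\Delta_p},\qquad V(\kappa,\beta)=e^{-i\sum_p[\kappa p^2+\beta(-1)^p/2]\,n_p}. \tag{2}$$

These describe tunneling in either dimerization, contact interaction, and a parabolic plus staggered potential. The last two act with tunneling frozen. Since $X(4\pi)=D(2\pi)=1$, neither the tunneling nor the interaction has to change sign.

A *tilt layer* applies $Z(\mu_j)=e^{-i\mu_jL_z^{(j)}}$ with a separate angle in each well. It is the locally addressed potential gate of Ref. [1].

We call an implementation *exact* if it equals its target up to a phase $e^{i(a+bN_{\rm tot})}$, where $N_{\rm tot}$ is the total atom number.

## III. Implementing QNP Fabrics with Global Interactions

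By Eq. (1), the interaction acts as $L_z^2$ up to a number-dependent phase. It therefore changes the effect of a tilt on pairs but not on lone atoms. Two tilts can then be arranged to add on pairs and cancel on lone atoms.

**Theorem 1.** *Let $R=X(\pi/2)$. On all 16 states of a double well,*

$$Q(\theta,\varphi)=R\,Z(-\varphi)\,D(\tfrac\pi2)\,R\,Z(-\tfrac\theta2)\,R\,D(\pi)\,R\,Z(-\tfrac\theta2)\,R\,D(\tfrac\pi2)\,X(\tfrac{3\pi}2). \tag{3}$$

*No sequence with two tilts, interleaved with fixed double-well unitaries that conserve particle number and spin, realizes $Q$ on an open set of angles. This remains true if each particle-number sector is allowed an arbitrary phase.*

The proof is in Appendix A. All tunneling and interaction pulses in Eq. (3) are independent of $\theta$ and $\varphi$, so they can be applied to the whole lattice at once. The third atomic state and the local spin flips of Ref. [1] are no longer required.

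The depth falls from 17 to 12, and the number of addressed steps from 11 to the minimal 3. Both sequences contain six tunneling pulses. Merging adjacent tilts within the gate of Ref. [1] would give depth 15 with 9 addressed steps.

Conjugating a tilt by interaction pulses is also the idea behind the gate of Ref. [4]. A single tilt, however, rotates a lone atom as well. Inside a fabric, wells with one or three atoms do occur, and Eq. (3) treats them correctly.

The interaction does not even have to be switched. Appendix B shows that for any constant $U$ with $0<|U|\le4t$, where $t$ is the tunneling amplitude, each pulse in Eq. (2) has an exact replacement of constant length.

## IV. Circuit Decomposition into Global Pulses

It remains to replace the tilt layers. A parabola tilts each well by an amount linear in its position, so it can serve as the field gradient of magnetic resonance imaging [11]. Related ideas have been used to address internal states of atoms in lattices [12,13]. We need the following exact form of this addressing.

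**Lemma.** *Let $w(x)=e^{ix\sigma_z/2}$. For any real $\mu_0,\dots,\mu_{M-1}$ there are $g_0,\dots,g_{2M}\in SU(2)$ such that $F(x)=g_0\,w(x)\,g_1\cdots w(x)\,g_{2M}$ satisfies*

$$F(2\pi j/M)=e^{-i\mu_{j\bmod M}\,\sigma_z/2}\qquad\text{for all } j\in\mathbb Z .$$

This is an application of quantum signal processing [14,15]. Fong and Lau [16] use the same kind of interpolation for number-selective phase gates on an oscillator. We include a short proof in Appendix C.

Let $m=2M$ be the number of sites in a cell; an odd number of orbitals is padded by one. A layer has *period* $m$ if its angles repeat from cell to cell.

**Theorem 2.** *For layers of period $m$:*

*(a) Any tilt layer, together with arbitrary uniform pseudospin rotations before and after it, is realized exactly by $2m+3$ global pulses.*

*(b) Any layer of $Q$ gates is realized exactly by $6m+13$ global pulses.*

*(c) For a fabric of $\Lambda\le m$ layers on $m$ orbitals, almost every choice of angles requires at least $\Lambda(m-2)/4$ global pulses.*

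To prove (a), note that in the well with $p=2j+d$,

$$p^2n_p+(p+1)^2n_{p+1}=(p^2+p+\tfrac12)N-(4j+2d+1)L_z .$$

Choosing $\kappa=\pi/m$ therefore gives

$$V(\pi/m,\beta)=e^{-i\frac\pi m(p^2+p+\frac12)N}\;e^{i\frac{2\pi j}{M}L_z}\;Z(\beta'), \tag{4}$$

where $\beta'=(-1)^d\beta-(2d+1)\pi/m$ is uniform and freely adjustable. The middle factor represents $w(2\pi j/M)$. Because the $L_a$ generate a representation of $SU(2)$, the identity in the Lemma holds for every occupation of the well.

Absorb the outer rotations into $g_0$ and $g_m$, and write each $g_i$ in Euler form $ZXZ$. The inner uniform tilts merge into the parameters $\beta$. This leaves $m+1$ tunneling pulses, $m$ parabola pulses and two outer pulses $V(0,\beta)$, for a total of $2m+3$.

The first factor of Eq. (4) commutes with all these pulses. It depends on position, so it would ordinarily corrupt the next layer. After exactly $m$ repetitions, however, it equals $e^{-i\pi(p^2+p+1/2)N}=(-i)^N$, because $p^2+p$ is even. The product over wells is the harmless phase $(-i)^{N_{\rm tot}}$. This proves (a).

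For (b), apply (a) to the block $RZ(-\varphi)$ and the two blocks $RZ(-\theta/2)R$ in Eq. (3). Four further pulses remain, giving $3(2m+3)+4=6m+13$. Part (c) is proved in Appendix C.

The cost is asymptotically six pulses per variational parameter, with no dependence on a target precision. The total curvature $\sum\kappa$ per tilt layer is $\pi$ for every $m$. By Euler decomposition, an arbitrary layer of pseudospin rotations of period $m$ also costs $O(m)$ pulses.

The periodicity is itself useful. Setting $\theta=\varphi=0$ in the wells that straddle two cells decouples the cells exactly. The lattice then runs one independent copy of the circuit in every cell, without walls and without additional pulses.

## V. Preparing and Measuring Molecular States

The gate $e^{-i\pi L_y}$ exchanges two sites, up to a sign. Starting from the uniform pattern of alternating doubly occupied and empty sites, a sorting network of such exchanges prepares any closed-shell determinant. This takes $O(m^2)$ global pulses. Away from half filling, the cell is enlarged by at most a factor of two, and the spare sites are decoupled by zero angles.

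Energies are measured by double factorization [1,17], which requires real orbital rotations followed by site-resolved imaging. Up to irrelevant signs, each rotation is a product of $m$ brick-wall layers of gates $e^{-i\varphi L_y}=R^\dagger Z(\varphi)R$, by the real case of Ref. [18]. The first of these layers merges with the last $Q$ layer.

A circuit with $\Lambda$ layers thus has depth $12\Lambda+3(m-1)$ with local tilts. Without them it needs $\Lambda(6m+13)+(m-1)(2m+3)$ pulses. Table I evaluates these formulas for the examples of Ref. [1].

| Example of Ref. [1] | $m$ | $\Lambda$ | Depth in Ref. [1] (addressed steps) | Theorem 1 (addressed steps) | Theorem 2 (none addressed) |
|---|---|---|---|---|---|
| #1, tetrahedral H₄ | 4 | 4 | 83 (53) | 57 (15) | 181 |
| #2, tetrahedral H₄ | 4 | 6 | 117 (75) | 81 (21) | 255 |
| #3 and #4, square H₄ | 4 | 7 | 134 (86) | 93 (24) | 292 |
| #5, HF | 6 | 5 | 110 (70) | 75 (20) | 320 |

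**Table I.** Circuit depths. As in Ref. [1], the initial occupations of the $m$-site cell are taken as given. The addressed steps of Ref. [1] are counted from its decomposition as $11\Lambda+3(m-1)$.

The ideal circuits are identical in all three columns, so the energies and shot counts of Ref. [1] carry over. For these molecules, removing all addressing costs less than a factor of three in depth.

## VI. Simulating Coulomb Dynamics

In the plane-wave dual basis [9], the electronic Hamiltonian on an $\ell\times\ell\times\ell$ grid of $m=\ell^3$ orbitals is $H=T+W$, with

$$T=\sum_{\mathbf k}\epsilon(\mathbf k)\,\tilde n_{\mathbf k},\qquad W=\sum_{\mathbf r}\big[\zeta(\mathbf r)\,n_{\mathbf r}+v(0)\,\Delta_{\mathbf r}\big]+\frac12\sum_{\mathbf r\ne\mathbf r'}v(\mathbf r-\mathbf r')\,n_{\mathbf r}n_{\mathbf r'} .$$

Here $\tilde n_{\mathbf k}$ counts electrons in a discrete Fourier mode, $\zeta$ is the nuclear potential, and $v(\mathbf r)=v(-\mathbf r)$ is the Coulomb kernel. We take $\ell$ to be a power of two.

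**Theorem 3.** *For arbitrary real $\epsilon$, $\zeta$, $v$ and $\tau$, the Trotter step $S=e^{-i\tau T}e^{-i\tau W}$ is realized exactly by $O(m)$ global pulses. The construction uses $32m$ sites and $8m$ ancillary atom pairs, which return to their initial state.*

*Conversely, suppose $\tau v(\mathbf r)\notin2\pi\mathbb Z$ for all nonzero grid separations $\mathbf r$. Then every nearest-neighbor circuit on a chain that realizes $S$ exactly, with each orbital on its own site and any ancillas restored, has depth at least $(m-2)/2$. This holds even if each gate is individually addressed.*

Applying Theorem 2 to each layer of the swap network of Ref. [10] would give only $O(m^2)$. The improvement comes from the fact that a layer costs a number of pulses proportional to its *period*.

We split both the Coulomb sum and the Fourier transform by length scale. Scale $h=1,2,4,\dots$ needs a constant number of layers of period $O(h)$, and $O(h)$ layers of constant period. The total is $\sum_hO(h)=O(m)$. Recursive splitting of long-range interactions appears in Ref. [19], and the fermionic fast Fourier transform in Ref. [9].

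One obstacle is specific to spin-independent hardware. Contact interactions vanish on spin-polarized atoms, so the pulses (2) cannot produce an interaction $n_pn_q$ from the data atoms alone. The ancillary pairs mediate it. Appendix D gives the construction and the lower bound.

## VII. Error Analysis

Every pulse commutes with particle number and total spin, whatever its angle. Coherent pulse errors therefore never take the system out of the molecule's symmetry sector. Errors in a boundary well can move atoms between neighboring cells; a resulting change in a cell's atom number is visible in the final image.

Equation (3) has a further robustness. Suppose all tilts in well $j$ have a static gain error $1+\varepsilon_j$. The gate implemented is then exactly $Q\big((1+\varepsilon_j)\theta,(1+\varepsilon_j)\varphi\big)$, so the variational family is unchanged. In Ref. [1], static tilt errors were the largest of the static errors studied, and they could not be absorbed in the variational angles. This robustness does not extend to errors in $X$, $D$ or the measurement rotations.

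For the fully global scheme, consider $\eta$ atoms whose ideal evolution stays within $|p|\le\rho$. Let the sequence have $n$ pulses and replace $n_Z$ tilt layers. Suppose each $\alpha$, $u$ and $\beta$ is off by at most $\varepsilon$, and each $\kappa$ by a fraction of at most $\varepsilon_\kappa$.

The generators of $\alpha$, $u$ and $\beta$ have norm at most $\eta/2$. The generator of $\kappa$ has norm at most $\eta\rho^2$ on the ideal states. Summing the errors pulse by pulse gives

$$\|\psi-\psi_{\rm ideal}\|\le\tfrac12\,n\eta\,\varepsilon+\pi\,n_Z\,\eta\rho^2\,\varepsilon_\kappa .$$

Inverse-polynomial precision thus suffices. The factor $\rho^2$ shows that the accuracy of the parabola limits how many cells can be used in practice.

## VIII. Discussion

Superlattice chemistry can be run at two levels of control. With local potentials, a QNP layer needs exactly three addressed steps and no local interaction. With no addressing at all, it needs $\Theta(m)$ pulses. A full Coulomb Trotter step has the same $\Theta(m)$ cost, which local control on a chain cannot improve asymptotically.

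All statements concern the single-band model with ideal pulses, and we report no numerical or experimental tests. The parabola must be switched off during tunneling, and readout is still site-resolved. Theorem 3 has a large prefactor and counts neither the preparation of its input nor that of the ancillas, so it is a scaling result. Theorems 1 and 2 have small constants. Open problems include making them robust to anharmonic potentials and extending them to two-dimensional superlattices.

## Appendix A: The Q gate

### 1. Proof of Eq. (3)

Since $R^\dagger L_zR=L_y$, we have $e^{-i\varphi L_y}=R^\dagger Z(\varphi)R$. By Eq. (1), $C(u)=R^\dagger D(u)R$ equals $e^{-iuL_y^2}$ times a phase that depends only on $N$.

On pseudospin 0 and 1/2, $L_y^2$ is a scalar and $K=0$. On pseudospin 1, use the Cartesian basis, in which $(L_a)_{bc}=-i\epsilon_{abc}$:

$$L_z=-i|x\rangle\langle y|+i|y\rangle\langle x|,\qquad K=-|x\rangle\langle y|-|y\rangle\langle x|,\qquad L_y^2=1-|y\rangle\langle y| .$$

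There $C(u)\propto e^{iu|y\rangle\langle y|}$, so $C(\pm\frac\pi2)\,L_z\,C(\mp\frac\pi2)=\pm K$. It follows that

$$e^{-i\theta K}=\Big[C(\tfrac\pi2)Z(\tfrac\theta2)C(-\tfrac\pi2)\Big]\Big[C(-\tfrac\pi2)Z(-\tfrac\theta2)C(\tfrac\pi2)\Big].$$

On pseudospin 1, each bracket equals $e^{-i\theta K/2}$. On all other states, the two tilts cancel. Using $D(-\pi)=D(\pi)$, we obtain

$$Q=R^\dagger Z(\varphi)D(\tfrac\pi2)R\;Z(\tfrac\theta2)\;R^\dagger D(\pi)R\;Z(-\tfrac\theta2)\;R^\dagger D(\tfrac\pi2)R .$$

Now write $R^\dagger=R\,X(-\pi)$. The pulse $X(-\pi)$ commutes with $R$ and $D$ and reverses $L_z$. Moving its three copies to the right flips the first two tilts and leaves $X(-5\pi/2)=X(3\pi/2)$ at the end. This is Eq. (3). ∎

### 2. Two tilts do not suffice

Suppose $G_2Z(a)G_1Z(b)G_0\simeq Q(\theta,\varphi)$ can be solved for $(a,b)$ throughout a neighborhood of $(\theta_0,\varphi_0)$. Here $\simeq$ allows a phase in each number sector. Put $Q_0=Q(\theta_0,\varphi_0)$ and measure $a,b$ from a solution at that point. Then

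$$Q_0^\dagger\,Q(\theta,\varphi)\simeq e^{-iaA}e^{-ibB},\qquad A=Q_0^\dagger G_2L_zG_2^\dagger Q_0,\qquad B=G_0^\dagger L_zG_0 .$$

Set $\varphi=\varphi_0$. The left side is $e^{-i(\theta-\theta_0)K}$. On pseudospin 1, these operators are pairwise non-proportional for $\theta$ near $\theta_0$. Hence infinitely many pairs $(a,b)$ modulo $2\pi$ occur.

On the one-atom sector, the left side is the identity. Two nontrivial rotations cancel only if they share an axis, so $A=\pm B$ there. Replacing $(a,A)$ by $(-a,-A)$ if necessary, all these pairs satisfy $a\equiv b \pmod{2\pi}$.

On pseudospin 1, the trigonometric polynomial $\gamma(b)=e^{-ibA}e^{-ibB}$ therefore commutes with $K$ at infinitely many points of $[0,2\pi)$, and so everywhere. We have

$$\gamma'(0)=-i(A+B),\qquad \gamma''(0)=-(A+B)^2-[A,B].$$

Thus $A+B$ and $[A,B]$ commute with $K$. As $K$ has distinct eigenvalues $0,\pm1$, both are diagonal in its eigenbasis. But $[A,B]=[A+B,B]$ has zero diagonal in that basis, so $[A,B]=0$.

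All operators $Q_0^\dagger Q(\theta,\varphi)$ then commute with one another on pseudospin 1. Varying $\theta$ and $\varphi$ separately gives $[K,L_y]=0$. This is false, since $K|z\rangle=0$ while $KL_y|z\rangle=iK|x\rangle\ne0$. ∎

## Appendix B: Constant interactions

With the interaction on, a square tunneling pulse of area $\pi/2$ is

$$Y=\exp\!\big[-i\tfrac\pi2\big(L_x+r(\Delta_p+\Delta_{p+1})\big)\big],\qquad |r|=\frac{|U|}{2t}\le2 .$$

We show that suitable waiting times give

$$X(3\pi/2)=D(u_0)\,Y\,D(u_1)\,Y\,D(u_2)\,Y\,D(u_3). \tag{5}$$

Outside the plane spanned by $|y\rangle$ and $|z\rangle$, the interaction commutes with $L_x$. Equation (5) holds there if the total interaction angle $u_{\rm tot}$ vanishes. Within the plane, $L_x=\sigma_y$ and $\Delta_p+\Delta_{p+1}=(1+\sigma_z)/2$. The scalar part again contributes only through $u_{\rm tot}$.

The $SU(2)$ part of $Y$ has off-diagonal modulus

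$$\frac\pi2\,\frac{\sin\Omega}{\Omega}\ \ge\ \frac{\sin(\pi/\sqrt2)}{\sqrt2}\ >\ \frac12,\qquad \Omega=\frac\pi2\sqrt{1+r^2/4}.$$

It therefore moves the north pole of the Bloch sphere to a polar angle $\vartheta\in[\pi/3,\pi]$.

Two such pulses, separated by a $z$ rotation, reach every polar angle up to $\min(2\vartheta,2\pi-2\vartheta)$. This range contains $\pi-\vartheta$. After another $z$ rotation, the third pulse reaches the south pole.

With these choices of $u_1$ and $u_2$, the product is off-diagonal, so it equals $e^{-i\chi\sigma_z/2}e^{-i(3\pi/2)\sigma_y}$ for some $\chi$. Choose $u_0-u_3=-\chi$, and choose $u_0+u_3$ so that $u_{\rm tot}=0$. This proves Eq. (5). Each $u_i$ can afterwards be shifted by multiples of $2\pi$ to correspond to a positive waiting time.

Finally, $R=X(3\pi/2)^3$, and $X(\alpha)$ is conjugate to $R^\dagger Z(\alpha)R$ by a uniform tilt. Potential pulses commute with the interaction, which is cancelled by waiting until its angle is a multiple of $2\pi$. ∎

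## Appendix C: Interpolation and pulse counting

### 1. Proof of the Lemma

Let $x_j=2\pi j/M$ and let $k(x)=\big|M^{-1}\sum_{r=0}^{M-1}e^{irx}\big|^2$ be the normalized Fejér kernel. It is nonnegative, has degree $M-1$, and satisfies

$$k(x_j-x_{j'})=\delta_{jj'}\quad(0\le j,j'<M),\qquad \sum_{j=0}^{M-1}k(x-x_j)=1 .$$

Hence $a(x)=\sum_je^{-i\mu_j/2}\,k(x-x_j)$ obeys $|a|\le1$ and $a(x_j)=e^{-i\mu_j/2}$.

The Fejér–Riesz theorem states that a nonnegative trigonometric polynomial of degree $n$ is $|P(e^{ix})|^2$ for a polynomial $P$ of degree at most $n$. Apply it to $1-|a|^2$ and center the frequencies. This gives $b(x)$ with frequencies $|r|\le M-1$ and $|a|^2+|b|^2=1$. In particular $b(x_j)=0$, so

$$F=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}$$

is $SU(2)$-valued and takes the required values.

To factor it, consider any $SU(2)$-valued $F=\sum_rF_re^{irx}$ with $r=-n/2,-n/2+1,\dots,n/2$ and $n\ge1$. The extreme Fourier coefficients of $FF^\dagger=1$ and $\det F=1$ give

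$$F_{n/2}F_{-n/2}^\dagger=0,\qquad \det F_{\pm n/2}=0 .$$

There is thus a rank-one projector $\Pi$ with $F_{n/2}(1-\Pi)=0$ and $F_{-n/2}\Pi=0$, even if these coefficients vanish.

Write $\Pi e^{ix/2}+(1-\Pi)e^{-ix/2}=g\,w(x)\,g^\dagger$ with $g\in SU(2)$. Multiplying $F$ on the right by the inverse of this matrix lowers $n$ by one. Induction from $n=2M$ gives the claimed product. ∎

### 2. Proof of Theorem 2(c)

The action of a fabric on one atom depends only on the angles $\varphi$. With $m$ layers there are $m(m-1)/2$ such angles, and they reach every orthogonal matrix up to signs [18].

By Sard's theorem, the differential of this map is injective at some point, and by analyticity it is injective almost everywhere. The same follows for the first $\Lambda$ layers. Their one-atom matrices, taken modulo phase, thus form a family of dimension at least $\Lambda(m-2)/2$.

Each global pulse has at most two real parameters and one of finitely many types. The one-atom matrices reachable with $n$ pulses therefore lie in finitely many smooth images of $\mathbb R^{2n}$. If $2n<\Lambda(m-2)/2$, these cover only a null set of angles. ∎

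## Appendix D: The Coulomb Trotter step

### 1. Layout and transport

Divide the chain into groups of four consecutive sites $A_i,B_i,E_i,F_i$. Store orbital $\mathbf r\in\{0,\dots,\ell-1\}^3$ on $A_i$ with

$$i=r_1+2\ell r_2+4\ell^2r_3<4m .$$

The sites $F_i$ with $0\le i<8m$ are doubly occupied, and all other sites are empty. Because of the padding, $i-i'$ determines $\mathbf r-\mathbf r'$. We write $\tilde v(i-i')=v(\mathbf r-\mathbf r')$, and set $\tilde v=0$ for differences that do not occur.

By Theorem 2, a layer of period $P$ costs $O(P)$ pulses. We use three operations.

- **Shift.** Exchange $B_i$ with $E_i$, and then $E_i$ with $B_{i+1}$. The second exchange takes five adjacent swaps inside disjoint four-site intervals. This moves the contents of $B$ one group to the right and leaves $E$ empty. It has period 4 and costs $O(1)$.
- **Split at scale $h$.** For $h=1,2,4,\dots,2m$, divide the groups into blocks of $2h$. Move the orbitals in the lower half of each block from $A$ to $B$. This has period $8h$ and costs $O(h)$.
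- **Phase.** While $B$ is empty, a tilt on $(A_i,B_i)$ applies any one-body phase to $A_i$. A pattern that repeats every $2h$ groups costs $O(h)$.

Swaps introduce known signs. We always undo transport by its exact inverse, so these signs cancel around diagonal gates.

### 2. A density–density gate

We construct $\prod_ie^{-i\lambda n_{A_i}n_{B_i}}$ with $O(1)$ pulses.

Choose one well per group. For $a=x,y$, let $g_a$ be a period-4 rotation layer with $g_a^\dagger L_zg_a=L_a$ on the chosen wells and $g_a=1$ elsewhere. The squares $L_a^2$ commute for pseudospin at most 1. By Eq. (1),

$$D(-2u)\;g_x^\dagger D(u)g_x\;g_y^\dagger D(u)g_y=e^{-iu(\mathbf L^2-3L_z^2)}=:\Gamma(u)$$

on the chosen wells, and this product is the identity on all other sites. Using swaps, we can apply $\Gamma$ to any two sites of a group.

Apply it to $A$ and $F$, where $n_F=2f$ and $f\in\{0,1\}$. For $n_A=0,1,2$, the operator $\mathbf L^2-3L_z^2$ takes the values $0,0,-1$ if $f=0$, and $-1,0,0$ if $f=1$. It therefore equals $f(n_A-1)-\Delta_A$.

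The ancillary pair sits on $E$ or $F$ and forms a qubit with $\sigma_z=1-2f$. Tilts and pair exchange on $(E,F)$ generate all its $SU(2)$ rotations at cost $O(1)$. With $\nu=n_A+n_B$ and $u=2\pi/5$,

$$\Gamma_{AF}(u)\,\Gamma_{BF}(u)=w\!\Big(\frac{2\pi(\nu-2)}5\Big)\;e^{-iu[(\nu-2)/2-\Delta_A-\Delta_B]} .$$

The five values of $\nu$ are distinct modulo 5, so the Lemma applies with $M=5$. It uses this operation ten times. The last factor commutes with the qubit rotations, and its tenth power is the identity.

Choosing $\mu=-\lambda\nu^2$ returns the ancilla to $\sigma_z=-1$ and applies

$$e^{-i\lambda\nu^2/2}=e^{-i\lambda(n_An_B+\nu/2+\Delta_A+\Delta_B)} .$$

A pulse $D(-\lambda)$ removes the double-occupancy terms, with the ancillas contributing only a constant phase. The sum of $\nu$ over all groups is the electron number. The gate is therefore exact.

### 3. Potential energy

For each scale $h$, perform the split. Then, for $s=1,\dots,2h-1$, shift once and apply the density–density gate with $\lambda=\tau\tilde v(s)$. Finally undo all shifts and the split.

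At step $s$, group $i$ can hold the upper-half orbital $i$ on $A$ and the lower-half orbital $i-s$ on $B$. Within one block, such pairs have separations from $1$ to $2h-1$, so all of them meet. Pairs from different blocks would need $s\ge2h+1$, so none of them meets. All data atoms stay within the groups that carry ancillas.

Every pair of orbitals is thus treated exactly once, at the scale of the highest bit in which their indices differ. Scale $h$ costs $O(h)$, and all scales together cost $O(m)$. The on-site term is one $D$ pulse, and the nuclear potential is one phase layer of cost $O(m)$.

### 4. Kinetic energy

Use the radix-2 decimation-in-frequency Fourier transform along each axis. It has one stage for each bit of $i$ that belongs to a coordinate. The stage for the bit of weight $h$ applies a Hadamard transform to each pair $(i,i+h)$ in a block, followed by phases that depend only on $i\bmod 2h$.

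To implement it, split at scale $h$, shift $h$ times, apply $e^{-i\pi L_y/2}$ to all wells $(A,B)$, and undo the transport. This is the required Hadamard transform up to signs that depend only on the bit in question. Phase layers remove these signs and supply the Fourier phases. Unused $A$ sites are paired only with each other and remain empty.

Each stage costs $O(h)$, so the whole transform costs $O(m)$. The momenta appear in bit-reversed order. Apply $e^{-i\tau\epsilon(\mathbf k)}$ in that order with one phase layer, and invert the transform. This completes the upper bound.

### 5. Lower bound

Fix an orbital $\mathbf r$ and write $c=c_{\mathbf r\uparrow}$. Then

$$e^{-i\tau W}\,c\,e^{i\tau W}=c\,G,\qquad G\propto\exp\Big(i\sum_{\xi}\vartheta_\xi n_\xi\Big),$$

where $\xi$ runs over the other spin orbitals. We have $\vartheta_\xi=\tau v(\mathbf r-\mathbf r')$ when $\xi$ belongs to $\mathbf r'\neq\mathbf r$.

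For any linear combination of annihilators, with $\vartheta_\xi=0$ for the mode $c$ itself,

$$\Big\{cG,\ \sum_\xi y_\xi c_\xi\Big\}=c\sum_\xi y_\xi\,(e^{-i\vartheta_\xi}-1)\,c_\xi\,G .$$

By the assumption on $v$, this vanishes only if $y$ is supported on orbital $\mathbf r$. Conjugation by $e^{-i\tau T}$ maps annihilators linearly and invertibly to annihilators. The annihilators that anticommute with $ScS^\dagger$ therefore span at most two dimensions.

Now let a circuit $\mathcal C$ of depth $n$ realize $S$. The operator $\mathcal Cc\,\mathcal C^\dagger$ is supported on at most $2n+1$ consecutive sites, and it anticommutes with every annihilator outside them. Projecting onto the restored ancilla state turns it into $ScS^\dagger$ up to a phase, and preserves these anticommutation relations.

Each orbital outside the interval contributes two such annihilators, so at most one orbital lies outside. Hence $2n+1\ge m-1$. ∎
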